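\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\SP}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ue}{\underline{\epsilon}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\begin{center}
{\bf\Large Instance-Optimal Testing of Random Effects\\[4pt] for Binomial Data}

\vspace{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $n$ binomial counts, with $t$ trials each, have random success probabilities. How far from a reference must the law of these probabilities be, in the 1-Wasserstein distance, before a test can detect the difference? Earlier answers concern the worst possible reference or a point mass. We answer the question for every reference and every $t$. The local critical separation equals the cost of the cheapest quadratic function of the count distribution that majorizes the Wasserstein distance, up to a factor $1+o(1)$ in the separation and a polylogarithmic factor in the sample size. A semidefinite program finds a test that loses only a further factor $\log\log n$ in the separation. We also show that Le Cam's two-point method can underestimate the required sample size by a factor $t^{1/4-o(1)}$, that this exponent is sharp, and that locally testing can be polynomially easier than estimation.
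\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A short examination taken by many candidates says little about any one of them, but it can say a good deal about how ability is distributed. Following \citet{lord}, such data are described by the binomial mixture
\begin{equation}\label{eq:model}
X_i\mid p_i\sim\Bin(t,p_i),\qquad p_i\sim\pi,\qquad 1\le i\le n,
\end{equation}
with independent pairs $(p_i,X_i)$ and unobserved $p_i$. The same model describes event counts in a collection of small clinical studies. \citet{kwb} studied the problem of checking a proposed mixing distribution $\pi_0$, that is, of testing
\begin{equation}\label{eq:test}
H_0:\pi=\pi_0\quad\text{versus}\quad H_1:W_1(\pi,\pi_0)\ge\epsilon .
\end{equation}
For the worst $\pi_0$, they proved that $\epsilon$ must be at least of order $\max\{t^{-1},(t\log n)^{-1/2},n^{-1/2}\}$, and they matched this bound outside an intermediate range of $t$. They also solved the problem when $\pi_0$ is a point mass. The two answers are very different. For fixed $t\ge2$, the worst null admits no consistent test, whereas a point mass can be tested at separation of order $n^{-1/4}$. Reference distributions met in practice, such as fitted finite mixtures, lie between these extremes. For them, \citet{kwb} gave a null-dependent guarantee for the plug-in test and asked when it is sharp. That guarantee never falls below $1/t$, and the dependence of the optimal separation on $\pi_0$ was left open.

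The literature on estimation treats the same two extremes. Worst-case rates are due to \citet{tian} and \citet{vinayak}, with a wider range of $t$ in \citet{musco}. Faster rates for a fixed number of atoms, in related mixture models, appear in \citet{hk}, \citet{wy} and \citet{zv}. Testing results for every null are available when the data are observed directly: see \citet{vv}, \citet{bw} and \citet{cc} for multinomials, \citet{deng} for Wasserstein separation, and \citet{ww} for Gaussian means in an ellipse. In \eqref{eq:model}, the map from $\pi$ to the law of the data is not injective. The accuracy of a test then depends on how the constraint $\pi\ge0$ acts near $\pi_0$, which these results do not describe.

Our approach comes from the theory of optimal procedures through convex duality. For a single linear functional, Le Cam's two-point bound is attained by a linear statistic \citep{dl,pw}, and two convex hypotheses are separated nearly optimally by a linear statistic \citep{gjn}. Quadratic tests and linear estimators designed by convex optimization appear in \citet{jn16,jn18}. The alternative in \eqref{eq:test} is the complement of a convex set, and we will see that the two-point bound is not tight for it.

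\subsection{Summary of main contributions}

We answer three questions, with no assumption on $\pi_0$ or on $t$.
\begin{itemize}
\item[(i)] What is the smallest detectable separation from a given null?
\item[(ii)] Can a test that attains it be computed?
\item[(iii)] At a given null, how does testing compare with the two-point bound and with estimation?
\end{itemize}

For (i), we define a convex program whose value $\Q(n)$ is the cost of the cheapest quadratic majorant of $W_1(\cdot,\pi_0)$. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the local critical separation satisfies
\[
(1-o(1))\,\Q(n\lceil\log n\rceil^{\kappa})\ \le\ \epsilon_*(n,t,\pi_0)\ \le\ \Q(n/C),
\]
uniformly in $t$ and $\pi_0$, where $\kappa$ is a universal constant. The logarithmic loss falls on the sample size and not on the separation. This matters because deconvolution rates are often logarithmic in $n$, so a logarithmic loss in the separation could hide the whole dependence on $n$.

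For (ii), Theorem~\ref{thm:sdp} shows that a semidefinite program of polynomial size loses only a further factor $\log\log n$. Its solution is a weighted Cram\'er--von Mises statistic for a deconvolved distribution function, plus a linear statistic that monitors the deconvolution bias.

For (iii), Theorem~\ref{thm:gap} shows that testing needs at most about $t^{1/4}$ times the sample size predicted by the two-point bound. There are nulls at which this factor is necessary, and at which estimation needs a further factor of about $t^{1/4}$. Hence the worst-case equivalence of testing and estimation found by \citet{kwb} fails locally.

\textbf{Outline} Section~\ref{sec:frame} defines the local critical separation. Sections~\ref{sec:gof}, \ref{sec:sdp} and~\ref{sec:gap} treat the three questions in turn. All proofs are in the supplementary material.

\textbf{Notation} Let $D$ be the set of probability measures on $[0,1]$, and let $B_j(p)=\binom tj p^j(1-p)^{t-j}$ for $0\le j\le t$. For a finite signed measure $\sigma$, write $|\sigma|$ for its variation measure, $F_\sigma(x)=\sigma([0,x])$ and $P_\sigma(j)=\int B_j\,d\sigma$. Put $P_0=P_{\pi_0}$ and $\Delta_\pi=P_\pi-P_0$. For vectors $P,g\in\R^{t+1}$, put
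\[
Pg=\sum_jP(j)g(j),\qquad Bg(p)=\sum_jg(j)B_j(p),\qquad \bar g=g-P_0g .
\]
The norms $\norm{g}_2$ and $\norm{A}_2$ of a vector and a matrix are taken in $L^2(P_0)$ and $L^2(P_0\otimes P_0)$. The norms $\norm\cdot_\infty$ and $\norm\cdot_1$ are the maximum and the sum of the absolute entries. The Hellinger distance is given by $H^2(P,P')=\sum_j(\sqrt{P(j)}-\sqrt{P'(j)})^2$. Unless stated otherwise, constants depend only on the error levels $\alpha$ and $\beta$.

\section{The local minimax framework}\label{sec:frame}

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The counts are independent with law $P_\pi$, and $W_1(\pi,\pi_0)=\int_0^1|F_\pi-F_{\pi_0}|\,dx$. The \emph{local critical separation} is
\[
\epsilon_*(n,t,\pi_0)=\inf\Big\{\epsilon:\ \exists\,\psi\text{ with }P_0^n(\psi=1)\le\alpha\text{ and }\sup_{W_1(\pi,\pi_0)\ge\epsilon}P_\pi^n(\psi=0)\le\beta\Big\},
\]
where $\psi$ ranges over tests. We abbreviate it to $\epsilon_*(n)$, and we suppress $t$ and $\pi_0$ in the other quantities as well.

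Lower bounds rest on a standard fact \citep[Chapter 2]{tsy}. If a random $\pi\in D$ satisfies $W_1(\pi,\pi_0)\ge\epsilon$ almost surely, then
\begin{equation}\label{eq:lecam}
\mathrm{TV}(E P_\pi^n,P_0^n)<1-\alpha-\beta\quad\Longrightarrow\quad\epsilon_*(n)\ge\epsilon .
\end{equation}
Since $\mathrm{TV}(P^n,P_0^n)\le\sqrt n\,H(P,P_0)$, a nonrandom $\pi$ gives the two-point bound
\begin{equation}\label{eq:omega}
\epsilon_*(n)\ge\omega(Cn),\qquad\text{where}\quad\omega(n)=\sup\{W_1(\pi,\pi_0):H^2(P_\pi,P_0)\le1/n\}.
\end{equation}

\section{Goodness-of-fit testing at an arbitrary null}\label{sec:gof}

We first describe a family of tests and then show that its best member is nearly optimal.

\subsection{The quadratic majorant test}

The distance $W_1(\pi,\pi_0)$ is not a function of $P_\pi$, so it cannot be estimated. For testing, it is enough to estimate an upper bound on it that is small under the null. Let $r\in\R$, let $u\in\R^{t+1}$, and let $A$ be a positive semidefinite matrix with $AP_0=0$. We call $(r,u,A)$ a \emph{quadratic majorant} if
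\begin{equation}\label{eq:maj}
W_1(\pi,\pi_0)\le r+\Delta_\pi u+\Delta_\pi^\top A\Delta_\pi\qquad\text{for all }\pi\in D .
\end{equation}
The number $r$ acts as a bias. For real $n>0$, define the stochastic error and the optimal cost by
\begin{equation}\label{eq:Q}
\cE_n(u,A)=\frac{\norm u_2}{\sqrt n}+\frac{\norm u_\infty}{n}+\frac{\norm A_2}{n}+\frac{\norm A_\infty}{n^2},\qquad
\Q(n)=\inf\{r+\cE_n(u,A)\},
\end{equation}
where the infimum is over all quadratic majorants. Given a majorant, let $T$ and $G$ be the U-statistics with respective kernels
\[
\frac{\bar u(x)+\bar u(y)}2+2A(x,y)\qquad\text{and}\qquad\frac{u(x)^2+u(y)^2}{2n}+\frac{A(x,y)^2}{n^2}.
\]
The \emph{quadratic majorant test} rejects if $T$ or $G$ exceeds its $1-\alpha/2$ quantile under the null. The role of $G$ is to detect those alternatives under which $T$ has a large variance.

\begin{theorem}\label{thm:upper}
For $n\ge2$, the quadratic majorant test has type I error at most $\alpha$. Its type II error is at most $\beta$ whenever $\epsilon>r+C\cE_n(u,A)$. In particular, $\epsilon_*(n)\le\Q(n/C^2)$.
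\end{theorem}

The proof is in Appendix~\ref{app:upper}. As an example, let $\pi_0=\delta_{p_0}$ and $t\ge2$, and let $g$ be the unbiased estimator of $(p-p_0)^2$. The inequality $|p-p_0|\le s+(p-p_0)^2/s$ shows that $(s,g/s,0)$ is a majorant. Optimizing $s$ gives $\Q(n)^2\le C\{p_0(1-p_0)/(t\sqrt n)+1/n\}$, which recovers the guarantee of the debiased $\ell_2$ test of \citet{kwb}.

\subsection{Lower bounds on the local critical separation}

Our main result is a converse that holds at every null.

\begin{theorem}\label{thm:lower}
There is a universal integer $\kappa$ such that, with $N=n\lceil\log n\rceil^\kappa$,
\[
\epsilon_*(n)\ \ge\ \Big(1-\frac C{\log n}\Big)\,\Q(N)
\]
for all $n\ge n_0(\alpha,\beta)$, all $t\ge1$ and all $\pi_0\in D$.
\end{theorem}

Thus, if any test succeeds at separation $\epsilon$ with $n$ observations, then a quadratic majorant test succeeds at separation $(1+o(1))\epsilon$ with $O(N)$ observations. Whenever $\Q$ is asymptotically unchanged by polylogarithmic changes in $n$, the two theorems give $\epsilon_*(n)\sim\Q(n)$, including the constant.

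The proof, completed in Appendix~\ref{app:lower}, has three steps. First, duality gives a random $\pi$ with $EW_1(\pi,\pi_0)=\Q(N)$ for which $\Delta_\pi$ has small first and second moments. This prior defeats quadratic tests, but other tests may detect it. Second, we cut $\pi$ into pieces using smooth windows. Multiplication by such a window acts on $P_\pi$, up to a negligible error, as a banded matrix of polylogarithmic norm. Each piece is therefore still hard to see. Third, we glue independent copies of the pieces, after a reweighting that makes them bounded and preserves their means and positivity. The result is a product prior to which the $\chi^2$ method of \citet{is} applies.

\section{Goodness-of-fit testing in polynomial time}\label{sec:sdp}

The program \eqref{eq:Q} is convex, but checking \eqref{eq:maj} is a nonconcave maximization over $D$. We now restrict it to majorants whose validity can be checked one value of $p$ at a time.

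\subsection{The deconvolved Cram\'er--von Mises test}

For $1\le l\le n$, let $f_l(p)=\min\{(p-(l-1)/n)_+,1/n\}$. We estimate $\int f_l\,d\pi$ by the sample mean of a function $g_l\in\R^{t+1}$, and we require one observable function $u$ to bound the total bias:
\begin{equation}\label{eq:bias}
\sum_{l=1}^n|Bg_l(p)-f_l(p)|\le Bu(p)\qquad\text{for all }p\in[0,1].
\end{equation}
Given weights $v_l>0$, set
\begin{equation}\label{eq:S}
r=\frac2n+2P_0u+\sum_lv_l,\qquad A=\sum_l\frac{\bar g_l\bar g_l^\top}{v_l},\qquad \SP(n)=\inf\{r+\cE_n(u,A)\},
\end{equation}
where the infimum is over all $(g,v,u)$ that satisfy \eqref{eq:bias}. The bias may be large where $\pi_0$ has little mass. An alternative that puts mass there increases the mean of $u$ and is detected for that reason.

\begin{proposition}\label{prop:sdp}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Each triple $(r,u,A)$ in \eqref{eq:S} is a quadratic majorant.
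\item[(b)] $\SP(n)\le k\,\SP(kn)$ for every integer $k\ge1$.
\item[(c)] A feasible point of cost at most $C\,\SP(n)$ is obtained by solving, to accuracy $1/n$, a semidefinite program of size polynomial in $n$ and $t$ with input $P_0$.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:upper}.

\subsection{Lower bounds in terms of the semidefinite program}

\begin{theorem}\label{thm:sdp}
With $N$ as in Theorem~\ref{thm:lower}, for all $n\ge n_0(\alpha,\beta)$, $t\ge1$ and $\pi_0\in D$,
\[
\frac{\SP(N)}{C\log\log n}\ \le\ \epsilon_*(n)\ \le\ C\,\SP(n).
\]
\end{theorem}

By Proposition~\ref{prop:sdp}(b), the single number $\SP(n)$ also determines $\epsilon_*(n)$ up to a polylogarithmic factor. The dual of \eqref{eq:S} supplies a different perturbation of the null for each $l$, whereas a lower bound needs one perturbation that moves the distribution function at many points at once. The next lemma provides it.

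\begin{lemma}[Simultaneous attainment]\label{lem:sim}
Let $\mu$ be a finite measure on $[0,1]$, let $\gamma\in[0,\infty)^{t+1}$, and let $\mathcal K=\{\sigma:|\sigma|\le\mu,\ |P_\sigma(j)|\le\gamma(j)\text{ for all }j\}$. For any $x_k\in[0,1]$, $w_k\ge0$ and $\sigma_k\in\mathcal K$, $1\le k\le R$, there is $\tau\in\mathcal K$ with
\[
\sum_kw_k|F_{\sigma_k}(x_k)|\le2(1+\lceil\log_2R\rceil)\sum_kw_k|F_\tau(x_k)|+2\norm\gamma_1\sum_kw_k .
\]
\end{lemma}

Its proof, in Appendix~\ref{app:sim}, uses total positivity to turn the noisy constraints into an exact Markov moment problem \citep{kn}, whose extremal solutions interlace. We apply the lemma with $R$ polylogarithmic in $n$, which explains the factor $\log\log n$.

\section{Comparison with the two-point bound and with estimation}\label{sec:gap}

\begin{theorem}\label{thm:gap}
(a) With $N$ as in Theorem~\ref{thm:lower} and an integer constant $C$, for all $n\ge n_0(\alpha,\beta)$, $t\ge1$ and $\pi_0\in D$,
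\[
\epsilon_*(CN)\le2\,\omega(n/t^{1/4}).
\]
(b) For each $\delta>0$ there is $c>0$ such that, for all large $t$, there are $\pi_0\in D$, $\epsilon>0$ and $n_1\le t^2$ with the following properties.
\begin{itemize}
\item[(i)] $\omega(n_1)\le t^{-c}\epsilon$.
\item[(ii)] $\epsilon_*(n)\ge\epsilon$ for $n\le n_1t^{1/4-\delta}$, and $\epsilon_*(n)\le2t^{-c}\epsilon$ for $n\ge n_1t^{1/4+\delta}$.
\item[(iii)] For $n\le n_1t^{1/2-\delta}$, every estimator $\hat\pi$ has $\sup_{W_1(\pi,\pi_0)\le\epsilon}E_\pi W_1(\hat\pi,\pi)\ge\epsilon/4$.
\end{itemize}
\end{theorem}

By (a) and \eqref{eq:omega}, the two-point bound gives the right sample size up to logarithms whenever $t$ is polylogarithmic in $n$. By (b), the exponent $1/4$ cannot be reduced in general. The null in (b), constructed in Appendix~\ref{app:gap}, consists of about $\sqrt t$ tight clusters of atoms. Each cluster has a perturbation that can be applied with either sign, while keeping the average of the two alternatives equal to the null.

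\section{Discussion}

We have described the difficulty of testing every null mixing distribution through one convex program, and we have shown that U-statistics of degree two are enough to attain it. The description is variational. We do not obtain a closed formula in $\pi_0$, and the computable program \eqref{eq:S} takes its place.

Two losses remain. Our bounds match only after multiplying the sample size by a power of $\log n$. We have not tried to make the exponent small, and we do not know whether a constant factor suffices. We also do not know whether a polynomial-time test can avoid the factor $\log\log n$.

Theorem~\ref{thm:upper} uses nothing specific to the binomial kernel, and Lemma~\ref{lem:sim} uses only its continuity and total positivity. Extending the results to Poisson or Gaussian mixtures should therefore mainly require new windows. Unequal numbers of trials, which are common in meta-analysis, seem to need another idea, because the observations then have no common resolution.

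\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Upper bounds on the local critical separation}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The union bound controls the type I error. If $\cE_n(u,A)=0$, the alternative is empty. Otherwise, measure $u$, $A$ and $W_1(\pi,\pi_0)-r$ in units of $\cE_n(u,A)$. Then $\norm u_\infty\le n$ and $\norm A_\infty\le n^2$.

Fix $\pi$, and put $M=EG$ and $q=\Delta_\pi^\top A\Delta_\pi$. Write $A(x,y)=\langle a(x),a(y)\rangle$. The matrix $E\,a(X)a(X)^\top$ has Frobenius norm $(EA(X_1,X_2)^2)^{1/2}\le n\sqrt M$, so
\begin{equation}\label{eq:op}
E\langle a(X),z\rangle^2\le n\sqrt M\,|z|^2\qquad\text{for all }z.
\end{equation}
A U-statistic with kernel $h$ has variance at most $4n^{-1}\Var E[h\mid X_1]+4n^{-2}Eh^2$. The kernel of $G$ lies in $[0,2n^2]$. By \eqref{eq:op} with $z=a(x)$, its conditional mean is a constant plus a function with values in $[0,n/2+n\sqrt M]$ and mean at most $M$. For $T$, apply \eqref{eq:op} with $z=Ea(X)$, which has $|z|^2=q$ because $AP_0=0$. We obtain
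\[
\Var G\le10M+4M^{3/2},\qquad \Var T\le C(M+q\sqrt M),\qquad ET=\Delta_\pi u+2q .
\]
Under the null, $M\le1$ and $q=ET=0$, so both quantiles are at most a constant $C_1$. By Chebyshev's inequality, there is a constant $M_0$ such that $G>C_1$ with probability at least $1-\beta$ if $M\ge M_0$. If $M<M_0$ and $W_1(\pi,\pi_0)-r\ge C_2$, then \eqref{eq:maj} gives $ET\ge C_2+q$, while $\Var T\le C(1+q)$. For $C_2$ large, $T>C_1$ with probability at least $1-\beta$. The last claim follows from $C\cE_n\le\cE_{n/C^2}$ for $C\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sdp}]
(a) If $\sigma$ has total mass zero, then
\begin{equation}\label{eq:ramp}
\int f_l\,d\sigma=-\int_{(l-1)/n}^{l/n}F_\sigma\,dx .
\end{equation}
For $\sigma=\pi-\pi_0$, the function $F_\sigma$ has total variation at most $2$. Hence, by \eqref{eq:bias},
\[
W_1(\pi,\pi_0)\le\frac2n+\sum_l\Big|\int f_l\,d\sigma\Big|\le\frac2n+P_\pi u+P_0u+\sum_l|\Delta_\pi g_l| .
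\]
Now use $|\Delta_\pi g_l|\le v_l+(\Delta_\pi\bar g_l)^2/v_l$.

(b) Take a feasible point for $kn$. Sum the $g_l$ over consecutive groups of size $k$, and give each group $k$ times its total weight. Then \eqref{eq:bias} holds for $n$ with the same $u$. By Cauchy--Schwarz, the new matrix is at most $A/k$ in the semidefinite order. Both matrix norms are monotone in this order, and $P_0u\ge0$, so the cost grows by at most a factor $k$.

(c) The choice $g_l=0$, $u=1$ shows that $\SP(n)\le5$. A feasible point of cost at most $7$ has $\norm u_\infty\le7n$ and $\sum_l|\bar g_l(j)|\le(A(j,j)\sum_lv_l)^{1/2}\le7n$. Add these as constraints. The difference of the two sides of \eqref{eq:bias} is then $29nt$-Lipschitz. Impose \eqref{eq:bias} only on a grid of mesh $1/(29n^2t)$. Adding $1/n$ to $u$ restores it everywhere, at a cost of at most $4/n\le2\SP(n)$. By monotonicity, $A$ may be replaced in the objective by a matrix variable that dominates it. This is a linear matrix inequality by Schur complements.
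\end{proof}

\section{The dual programs}\label{app:dual}

The following conventions hold in Appendices~\ref{app:dual}, \ref{app:glue} and~\ref{app:lower}. Let $L=\log n$ and $N=n\lceil L\rceil^\kappa$, where $\kappa\ge2$ and $n$ is large. We write $a\lessapprox b$ if $a\le L^Cb$ for a universal $C$ that does not depend on $\kappa$. The integer $\kappa$ is chosen large compared with the finitely many such exponents. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$, uniformly in all other variables. We prove the lower bounds for the smaller quantity
\[
\ue=\min\{\epsilon_*(n),\ \omega(n/t^{1/4})\},
\]
which will also give Theorem~\ref{thm:gap}(a). By \eqref{eq:omega},
\begin{equation}\label{eq:two}
H(P_\pi,P_0)\le C/(L\sqrt n)\quad\Longrightarrow\quad W_1(\pi,\pi_0)\le\ue .
\end{equation}

Let $\cM$ be the compact convex set of matrices
\[
\Sigma=N^{-1}\diag(P_0)^{1/2}M\diag(P_0)^{1/2}+N^{-2}\diag(q),
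\]
where $M$ is positive semidefinite with $\sum_{j,k}M_{jk}^2\le1$ and $q$ is a probability vector. For positive semidefinite $A$, we have $\cE_N(0,A)=\max_{\Sigma\in\cM}\tr(\Sigma A)$. A \emph{reference pair} consists of $\Sigma\in\cM$ and $\bar\pi\in D$ such that, with $\bar P=P_{\bar\pi}$,
\[
\bar\pi\ge\pi_0/L,\qquad\bar\pi\ge\Leb/(3N),\qquad H(\bar P,P_0)\le C/\sqrt N .
\]
Here $\Leb$ is Lebesgue measure. All random measures below take finitely many values. A random signed measure $\sigma$ is \emph{admissible} for the pair if
\[
E|\sigma|\le6\bar\pi\qquad\text{and}\qquad E(P_\sigma g)^2\le4\,\bar g^\top\Sigma\bar g\quad\text{for all }g .
\]
Taking $g=1$ shows that an admissible $\sigma$ has total mass zero.

\begin{lemma}\label{lem:dual}
(a) There are a reference pair and an admissible $\sigma$ with $E\sigma=0$, $\sigma\ge-\bar\pi$ and
\[
EW_1(\bar\pi+\sigma,\pi_0)\ge(1-2/L)\,\Q(N)-1/N .
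\]
(b) There are a reference pair and nonrandom admissible measures $\sigma_x$, piecewise constant in $x\in[0,1]$, with $\SP(N)\le2/N+\int_0^1|F_{\sigma_x}(x)|\,dx$.
\end{lemma}

\begin{proof}
We begin with an observation. For any finite measure $\mu$,
\begin{equation}\label{eq:hell}
(P_\mu-P_0)u\le\cE_N(u,0)\text{ for all }u\quad\Longrightarrow\quad H^2(P_\mu,P_0)\le3/N .
\end{equation}
Indeed, take $u=(P_\mu-P_0)/(P_\mu+P_0)$, with $0/0=0$. The number $d=(P_\mu-P_0)u$ satisfies $H^2\le d\le\sqrt{d/N}+1/N$. We also use the minimax theorem for a continuous convex--concave function whose concave variable ranges over a compact convex set \citep{sion}.

(a) Eliminating $r$ gives
\[
\Q(N)=\inf_{u,A}\max\Big\{E\big[W_1(\pi,\pi_0)-\Delta_\pi u-\Delta_\pi^\top A\Delta_\pi\big]+\cE_N(u,0)+\tr(\Sigma A)\Big\},
\]
where the maximum is over $\Sigma\in\cM$ and random $\pi\in D$. The law of $\pi$ enters only through the mean of $(W_1(\pi,\pi_0),\Delta_\pi,\Delta_\pi\Delta_\pi^\top)$. These means form the convex hull of a compact subset of a Euclidean space. Exchange the infimum and the maximum, and fix a maximizer. The infimum is finite, and the terms in $(u,A)$ are positively homogeneous. Therefore
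\[
EW_1(\pi,\pi_0)=\Q(N),\qquad E\Delta_\pi u\le\cE_N(u,0),\qquad E(\Delta_\pi g)^2\le\bar g^\top\Sigma\bar g
\]
for all $u$ and $g$, where we took $A=\bar g\bar g^\top$. Put $\pi'=(1-1/L-1/N)\pi+\pi_0/L+\Leb/N$, $\bar\pi=E\pi'$ and $\sigma=\pi'-\bar\pi$. The claims follow from \eqref{eq:hell} and the convexity of $H^2$.

(b) The program for $\SP(N)$ is convex, and \eqref{eq:bias}, viewed as an inequality in $C[0,1]$, is strictly feasible. It therefore has a Lagrange multiplier \citep[Section 8.3]{lue}, which is a nonnegative measure that we write as $2\mu$. The terms in $u$ of the Lagrangian are $2(P_0-P_\mu)u+\cE_N(u,0)$. Their infimum must be zero, so \eqref{eq:hell} applies, and $\mu([0,1])=1+O(N^{-1/2})$. Apply the minimax theorem in $\Sigma$ and minimize over $v$. For some $\Sigma\in\cM$,
\[
\SP(N)=\frac2N+\sum_{l=1}^N\inf_g\Big\{2(\bar g^\top\Sigma\bar g)^{1/2}+\max_{|\sigma|\le2\mu}\int(f_l-Bg)\,d\sigma\Big\}.
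\]
The set $\{|\sigma|\le2\mu\}$ is weak-$*$ compact in $L^\infty(\mu)$. A further exchange shows that the $l$th term equals $\int f_l\,d\sigma^l$, where $|\sigma^l|\le2\mu$ and $|P_{\sigma^l}g|\le2(\bar g^\top\Sigma\bar g)^{1/2}$ for all $g$. Let $\bar\pi$ be the normalization of $\mu+\pi_0+\Leb/N$, put $\sigma_x=\sigma^l$ on the $l$th grid interval, and use \eqref{eq:ramp}.
\end{proof}

Fix a reference pair. Let $\bar p$ and $\varsigma$ be the mean and standard deviation of $X/t$ under $\bar P$, and put $\Lambda=\varsigma/\sqrt N$. The next lemma shows that any error term $\lessapprox\Lambda$ is at most $\ue/L$.

\begin{lemma}\label{lem:coarse}
We have $1/(6N)\le\Lambda\le CL^{1-\kappa/2}\ue$. For every admissible $\sigma$ and every set $S$ of counts,
\begin{equation}\label{eq:set}
E|P_\sigma(S)|\le2\sqrt{L\min\{\bar P(S),\bar P(S^c)\}/N}+2/N .
\end{equation}
\end{lemma}

\begin{proof}
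Inequality \eqref{eq:set} follows from $\bar g^\top\Sigma\bar g\le\norm{\bar g}_2^2/N+\norm{\bar g}_\infty^2/N^2$ and $P_0\le L\bar P$. Write $\varsigma^2=v^2+m/t$, where $v^2=\Var_{\bar\pi}p\ge1/(36N)$ and $m=E_{\bar\pi}p(1-p)$. This gives the lower bound on $\Lambda$.

Let $h=1/(L\sqrt n)$, and consider three perturbations of $\bar\pi$. Mixing in mass $h^2$ at the endpoint farther from $\bar p$ moves the mean by at least $h^2/2$. If $v\ge h$, multiplying by the density $1+h(p-\bar p)/v$ moves it by $hv$. If $tm\ge h^2$, the map $p\mapsto p+hp(1-p)/\sqrt{tm}$ moves it by $h\sqrt{m/t}$. Each perturbation changes $\bar P$ by at most $2h$ in Hellinger distance. For the third, use convexity and $H^2(\Bin(t,p),\Bin(t,p'))\le t(p-p')^2/(p(1-p))$. By \eqref{eq:two}, each change in the mean is at most $2\ue$. If the second or third perturbation is unavailable, the corresponding quantity is below $h^2\le4\ue$. Hence $h\varsigma\le8\ue$.
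\end{proof}

\section{Localizing and gluing alternatives}\label{app:glue}

In this appendix, a reference pair is fixed and $t\le N^2$. Define
\[
\langle P,P'\rangle_*=\sum_jP(j)P'(j)/\bar P(j),\qquad\norm P_*^2=\langle P,P\rangle_* .
\]
Since $\bar P(j)\ge1/(3N(t+1))$, a vector with negligible entries has negligible norm.

\subsection{Cells and windows}

As in local moment matching \citep{hjw}, we partition $[0,1]$ according to the binomial noise. Let $\vartheta(p)=\sqrt t\arcsin\sqrt p$ and $s(p)=\sqrt{tp(1-p)}$. Then $|ds/d\vartheta|\le1$ and $d(tp)/d\vartheta=2s$. The Kullback--Leibler divergence is at least minus twice the logarithm of the Hellinger affinity, and $-2\log\cos x\ge x^2$. Hence
\begin{equation}\label{eq:tail}
B_j(p)\le e^{-t\,\mathrm{KL}(j/t,\,p)}\le\exp\{-(\vartheta(p)-\vartheta(j/t))^2\}.
\end{equation}
Split $[0,1]$ into $K=\max\{1,\lfloor\sqrt t/L^4\rfloor\}$ \emph{cells} $C_1,\dots,C_K$ of equal $\vartheta$-length $\ell$, with endpoints $0=c_0<\dots<c_K=1$. Then $\ell\le4L^4$, and every cell has ordinary length at least $K^{-2}\ge1/t$. If $K\ge2$, then $\ell\ge L^4$ and $s(c_a)\ge0.6\ell$ for $0<a<K$.

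\begin{lemma}\label{lem:taylor}
On each cell, every $B_j$ differs negligibly from a polynomial in $\vartheta$ of degree less than $d=\lceil L^9\rceil$.
\end{lemma}

\begin{proof}
The function $B_j=\binom tj\sin^{2j}(\vartheta/\sqrt t)\cos^{2(t-j)}(\vartheta/\sqrt t)$ is entire in $\vartheta$. At imaginary part $y$, we have $\sum_j|B_j|=\cosh^t(2y/\sqrt t)\le e^{2y^2}$. Cauchy's estimate on a disc of radius $2\ell$ bounds the Taylor remainder on the cell by $2^{1-d}e^{8\ell^2}$.
\end{proof}

\begin{lemma}[Windows]\label{lem:window}
For $0<a<K$, there are a nondecreasing function $\psi_a:[0,1]\to[0,1]$ and a matrix $T^a$ with the following properties.
\begin{itemize}
\item[(i)] $\psi_a(p)=1\{p>c_a\}$ whenever $|\vartheta(p)-\vartheta(c_a)|\ge\ell/8$.
\item[(ii)] $\psi_aB_j-\sum_kT^a_{jk}B_k$ is negligible on $[0,1]$ for every $j$.
\item[(iii)] $T^a_{jk}=1\{j=k,\ j/t>c_a\}$ unless both $j/t$ and $k/t$ lie in $C_a\cup C_{a+1}$.
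\item[(iv)] Each row and column has at most $2L+1$ nonzero entries, all bounded by a constant. If $T^a_{jk}\ne0$, then $\bar P(k)\le C\bar P(j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $c=c_a$, and put
\[
m=\lfloor s(c)/L^2\rfloor,\qquad R=\lfloor L\rfloor,\qquad\lambda(p)=m\log\frac{p(1-c)}{c(1-p)} .
\]
Within $\vartheta$-distance $\ell/2$ of $c$, we have $s\asymp s(c)$, and so $d\lambda/d\vartheta=2m/s\asymp L^{-2}$. Let $\Phi$ be the standard normal distribution function. Set $\psi_a=\Phi(\lambda)$ where $|\lambda|\le L$, and $\psi_a=1\{p>c\}$ elsewhere. The set $\{|\lambda|\le L\}$ has $\vartheta$-radius $O(L^3)$, so (i) holds. Also, $\psi_a-\Phi(\lambda)$ is negligible.

Write $p_j=j/t$. If $|\vartheta(p_j)-\vartheta(c)|>\ell/4$, define row $j$ by the formula in (iii). Then (ii) follows from (i) and \eqref{eq:tail}. Now consider one of the remaining rows. The Taylor coefficients of $\Phi$ at any real point are $O(2^{-r})$, by Cauchy's estimate. The absolute Taylor coefficients of $\operatorname{arcsinh}$ at zero sum to $\arcsin1<2$. Composing the two series gives
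\[
\Phi(\lambda(p_j)+\operatorname{arcsinh}w)=\sum_{r\ge0}a_rw^r\quad(|w|\le1),\qquad\sum_r|a_r|\le C .
\]
Put $z=\lambda(p)-\lambda(p_j)$, and expand $\sum_{r\le R}a_r\sinh^rz=\sum_{|r|\le R}b_re^{rz}$. Then $\sum_r|b_r|\le C$. For $k=j+rm$, we have the identity
\begin{equation}\label{eq:shift}
e^{rz}B_j(p)=\frac{B_j(p_j)}{B_k(p_j)}\,B_k(p),
\end{equation}
and we set $T^a_{jk}=b_rB_j(p_j)/B_k(p_j)$. Since $|k-j|\le s(c)/L$, we have $0<k<t$ and $|\vartheta(p_k)-\vartheta(p_j)|\le1$. For $i$ between $j$ and $k$,
\[
\frac{B_{i+1}(p_j)}{B_i(p_j)}=\frac{(t-i)j}{(i+1)(t-j)}=1+O(1/s(c)),
\]
so the ratio in \eqref{eq:shift} is bounded above and below by positive constants.

If $|\vartheta(p)-\vartheta(p_j)|\le L$, then $z=O(1/L)$. The truncation error is then at most $C(C/L)^R$, which is negligible, and \eqref{eq:shift} gives $B_k(p)\le CB_j(p)$. For all other $p$, both $B_j(p)$ and $B_k(p)$ are negligible by \eqref{eq:tail}. This proves (ii). Integrating against $\bar\pi$ gives $\bar P(k)\le C\bar P(j)$, because $\bar P(j)$ absorbs the negligible term. The other claims hold by construction.
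\end{proof}

\subsection{Localization}

Choose eight consecutive residues modulo $\lceil L\rceil+8$, and discard the cells whose indices have these residues. The maximal runs of remaining cells are called \emph{blocks}. By averaging over the choice, we can make the blocks carry a fraction at least $1-8/L$ of the integral of any given nonnegative function.

For a block $I=C_a\cup\dots\cup C_b$, let $I^{(r)}$ be the union of the cells with indices in $[a-r,b+r]$. The sets $I^{(4)}$ are disjoint. Put
\[
\chi_I=\psi_{a-2}-\psi_{b+1},\qquad J_I=\{j:j/t\in I^{(2)}\}.
\]
Here $\psi_i=1$ and $T^i$ is the identity for $i\le0$, while $\psi_i=0$ and $T^i=0$ for $i\ge K$. The window $\chi_I$ takes values in $[0,1]$ and equals $1$ on $I$. Its support is at $\vartheta$-distance at least $\ell/2$ from the complement of $I^{(2)}$.

\begin{lemma}\label{lem:local}
There are numbers $b_I$ and $d_I$, with $\sum_Ib_I^4\lessapprox N^{-2}$ and $\sum_I|I|\,d_I\lessapprox\Lambda$, such that every admissible $\sigma$ satisfies
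\[
E\norm{P_{\chi_I\sigma}}_*\le b_I,\qquad E\norm{P_{\chi_I\sigma}}_1\le d_I,\qquad E|F_\sigma(x)-F_{\chi_I\sigma}(x)|\le d_I\quad(x\in I).
\]
\end{lemma}

\begin{proof}
Write $J=J_I$. With $M$ and $q$ as in the definition of $\Sigma$, put
\[
\nu(j)=\sum_kM_{jk}^2+q(j)+P_0(j)+\frac1{t+1}.
\]
The measure $\nu$ has total mass at most $4$. We first prove that
\begin{equation}\label{eq:blocknorm}
E\norm{P_\sigma1_J}_*\lessapprox\nu(J)^{1/4}N^{-1/2}.
\end{equation}
Let $g$ be supported on $J$ with $\bar Pg^2=1$. Put $\lambda=\sqrt N\,\nu(J)^{-1/4}$ and $h=g1\{|g|\le\lambda\}$. Since $E|\sigma|\le6\bar\pi$, we have $E|P_\sigma(g-h)|\le6/\lambda$. Also $\norm h_2^2\le L$, $(P_0h)^2\le LP_0(J)$ and $1^\top\Sigma1\le2/N$. Hence
\[
\bar h^\top\Sigma\bar h\le2h^\top\Sigma h+2(P_0h)^2\,1^\top\Sigma1\le\frac{6L\sqrt{\nu(J)}}N+\frac{2\lambda^2\nu(J)}{N^2}\le\frac{8L}{\lambda^2}.
\]
Thus $E|P_\sigma g|\le C\sqrt L/\lambda$. By Lemma~\ref{lem:taylor} on $I^{(3)}$ and \eqref{eq:tail} elsewhere, all the vectors $(B_j(p))_{j\in J}$ lie within negligible distance of one subspace of dimension $\lessapprox1$. Take a $\langle\cdot,\cdot\rangle_*$-orthonormal basis $(e_k)$ of it. Applying the last bound to each $g=e_k/\bar P$ and summing gives \eqref{eq:blocknorm}.

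By Lemma~\ref{lem:window}, $P_{\chi_I\sigma}=(T^{a-2}-T^{b+1})P_\sigma$ up to an error of negligible expected size. This matrix is supported on $J\times J$. By (iv) and Cauchy--Schwarz, it has operator norm $O(L)$ for both $\norm\cdot_*$ and $\norm\cdot_1$. So we may take $b_I=L^C\nu(J_I)^{1/4}N^{-1/2}$. The bound on $\sum_Ib_I^4$ follows because the sets $J_I$ are disjoint.

For $x\in I$, we have $F_\sigma(x)-F_{\chi_I\sigma}(x)=\int(1-\psi_{a-2})\,d\sigma$. Let $S$ be the set of counts to the left of $J$. Summing (ii) over $j$ bounds the absolute value of this integral by $|P_\sigma(S)|+CL\norm{P_\sigma1_J}_1$, up to a negligible error. Let $j_0$ be a mode of $\bar P$, and put
\[
r_I=\min\big\{\bar P(X/t\le\sup I^{(2)}),\ \bar P(X/t\ge\inf I^{(2)}),\ 1-\bar P(j_0)\big\}.
\]
Apply \eqref{eq:set} to $S$ and to $J\cap\{j_0\}$. On $J\setminus\{j_0\}$, whose $\bar P$-mass is at most $r_I$, apply Cauchy--Schwarz and \eqref{eq:blocknorm}. It follows that we may take $d_I=L^C(\sqrt{r_I/N}+1/N)$. Since $\log t\le3L$ and $1/N\le6\Lambda$, it remains to show that
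\begin{equation}\label{eq:r}
\sqrt{r_I}\lessapprox\frac{\varsigma}{|x-\bar p|+1/t}\qquad(x\in I)
\end{equation}
and to integrate over $x$. Let $w=|I^{(2)}|\ge1/t$. If $|x-\bar p|\ge2w$, then \eqref{eq:r} follows from Chebyshev's inequality. Otherwise, $s(x)^2\le s(\bar p)^2+2tw$, and $s(\bar p)^2\le\Var_{\bar P}X=t^2\varsigma^2$. We also have $tw=\int_{I^{(2)}}2s\,d\vartheta\lessapprox s(x)+1$. Together these give $tw\lessapprox1+t\varsigma$. For independent $X,X'\sim\bar P$, we have $r_I\le\Pr(X\ne X')\le2t^2\varsigma^2$. Therefore $\sqrt{r_I}\le3t\varsigma/(1+t\varsigma)\lessapprox\varsigma/w$, which gives \eqref{eq:r}.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
For each block $I$, let $\tau_I$ be a random signed measure with $E\tau_I=0$ and $\tau_I\ge-\chi_I\bar\pi$. Suppose that $\sum_I(E\norm{P_{\tau_I}}_*)^4\lessapprox N^{-2}$ and $\sum_I|I|\,E\norm{P_{\tau_I}}_1\lessapprox\Lambda$. Then
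\[
\sum_IE\int_I|F_{\bar\pi}-F_{\pi_0}+F_{\tau_I}|\,dx\le(1+C/L)\,\ue .
\]
\end{lemma}

\begin{proof}
\textbf{Correcting the mass.} Let $m_I=\bar\pi(I^{(3)})\ge1/(3Nt)$, let $\bar\pi_I$ be $\bar\pi$ conditioned on $I^{(3)}$, and let $a_I=\tau_I([0,1])$. The hypotheses give $E|\tau_I|\le2\chi_I\bar\pi$. Put $\rho_I=\tau_I-a_I\bar\pi_I$ if $E|a_I|\le m_I/L$, and $\rho_I=0$ otherwise. In the second case, $E|\tau_I|([0,1])\le2m_I\le2LE|a_I|$. Since $|a_I|\le\norm{P_{\tau_I}}_1$, in both cases
\[
E\sup_x|F_{\rho_I}(x)-F_{\tau_I}(x)|\le2L\,E\norm{P_{\tau_I}}_1 .
\]
Put $F=F_{\bar\pi}-F_{\pi_0}$ and $\Gamma_I=E\int_I|F+F_{\rho_I}|$. By Lemma~\ref{lem:coarse}, it suffices to prove $(1-7/L)\sum_I\Gamma_I\le\ue$.

By \eqref{eq:tail}, $\bar P(J_I)\le2m_I$, and $P_{\tau_I}$ has negligible expected size outside $J_I$. Also $\norm{P_{\bar\pi_I}}_*^2\le1/m_I$. Bounding $|a_I|$ by Cauchy--Schwarz gives $E\norm{P_{\rho_I}}_*\le3E\norm{P_{\tau_I}}_*$, up to a negligible term.

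\textbf{Reweighting.} In the second case, set $\rho_I^*=0$. In the first, let $Y_I=\norm{P_{\rho_I}}_*$, $Z_I=\int_I|F_{\rho_I}|$ and
\[
D_I=1+\frac{|a_I|}{m_I}+\frac1L\Big(\frac{Y_I}{EY_I}+\frac{Z_I}{EZ_I}\Big),
\]
with $0/0=0$. Then $ED_I\le1+3/L$. Let $\rho_I^*$ have the law of $\rho_I/D_I$ under the probability with density $D_I/ED_I$. In both cases, $\rho_I^*$ has mean zero and total mass zero, it is carried by $I^{(3)}$, and
\[
\rho_I^*\ge-m_I\bar\pi_I,\qquad\norm{P_{\rho_I^*}}_*\le y_I:=L\,E\norm{P_{\rho_I}}_* .
\]
Take the $\rho_I^*$ independent. Then $\pi^*=\bar\pi+\sum_I\rho_I^*$ belongs to $D$, and
\[
W_1(\pi^*,\pi_0)\ge\sum_IV_I,\qquad\text{where }V_I=\int_I|F+F_{\rho_I^*}| .
\]
Jensen's inequality gives $\int_I|F|\le\Gamma_I$, and hence $EZ_I\le2\Gamma_I$. In the first case, therefore,
\[
V_I\le\Gamma_I+L\,EZ_I\le3L\Gamma_I,\qquad EV_I=\frac{E\int_I|D_IF+F_{\rho_I}|}{ED_I}\ge(1-6/L)\Gamma_I .
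\]
In the second case, $V_I=\Gamma_I$. It follows that the event $\mathcal A=\{W_1(\pi^*,\pi_0)\ge(1-7/L)\sum_I\Gamma_I\}$ has probability at least $1/(3L^2)$.

\textbf{Indistinguishability.} Let $\pi^{**}$ be an independent copy of $\pi^*$, and let
\[
\Xi=\langle P_{\pi^*}-\bar P,P_{\pi^{**}}-\bar P\rangle_*\ge-1 .
\]
Each $\rho_I^*$ has variation at most $2$, so $P_{\rho_I^*}(j)$ is negligible when $j/t\notin I^{(4)}$. Up to a negligible error, $\Xi$ is thus a sum $\Xi'$ of independent centered terms bounded by $y_I^2$. Put $\eta=n^2\sum_Iy_I^4\lessapprox L^{-2\kappa}$. Hoeffding's lemma and Jensen's inequality give $E(e^{n\Xi'}-1)^2\le e^{2\eta}-1$. Consequently, with $\mathcal A'$ the copy of $\mathcal A$,
\[
\chi^2\big(E[P_{\pi^*}^n\mid\mathcal A],\bar P^n\big)=E[(1+\Xi)^n-1\mid\mathcal A,\mathcal A']\le9L^4\,E|e^{n\Xi}-1|=o(1).
\]
Also $\mathrm{TV}(\bar P^n,P_0^n)=o(1)$. By \eqref{eq:lecam}, $(1-7/L)\sum_I\Gamma_I\le\epsilon_*(n)$.

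Finally, there are at most $\sqrt t$ blocks. Up to a negligible error, every realization satisfies
\[
H^2(P_{\pi^*},\bar P)\le\norm{P_{\pi^*}-\bar P}_*^2\le\sum_Iy_I^2\le t^{1/4}\sqrt\eta/n .
\]
Hence $H^2(P_{\pi^*},P_0)\le t^{1/4}/n$, and $(1-7/L)\sum_I\Gamma_I\le\omega(n/t^{1/4})$ as well.
\end{proof}

\section{Simultaneous attainment}\label{app:sim}

We use three classical facts. Sign changes are counted after deleting zeros.
\begin{itemize}
\item Given $b$ integrable functions on an interval, some $\pm1$-valued function with at most $b$ sign changes is orthogonal to all of them \citep{hr}.
\item Multiplication by a totally nonnegative matrix, that is, one with no negative minor, does not increase the number of sign changes of a vector \citep[Chapter 3]{pinkus}.
\item A nonsingular totally nonnegative matrix is a product of nonnegative matrices, each with a positive diagonal and at most one other nonzero entry, which is adjacent to the diagonal \citep[Chapter 6]{pinkus}.
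\end{itemize}
If the product $F_1\cdots F_q$ in the last fact is stochastic, then the factors can be taken stochastic. To see this, put $d_k=F_{k+1}\cdots F_q1$ and replace $F_k$ by $\diag(d_{k-1})^{-1}F_k\diag(d_k)$.

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
\textbf{Reduction to matrices.} Partition $[0,1]$ into short intervals so that each $[0,x_k]$ is a union of them. Let $A_1,\dots,A_a$ be those with masses $\mu_i=\mu(A_i)>0$, and choose $0<p_1<\dots<p_a<1$ with $p_i$ close to $A_i$. The matrix $\mathsf K=(B_j(p_i))$ is stochastic, and its minors are positive because they are multiples of generalized Vandermonde determinants. Number its columns $1,\dots,b$, where $b=t+1$.

Associate to a measure $\sigma$ the row vector $(\sigma(A_i))_i$, and to a vector $\tau$ the measure $\sum_i\tau_i\,\mu(\cdot\mid A_i)$. Both operations preserve the values of the distribution function at the $x_k$. They also match $P_\sigma$ with $\sigma\mathsf K$ up to an error that vanishes with the mesh. We may therefore enlarge $\gamma$ slightly, solve the discrete problem, and take a weak-$*$ limit in $L^\infty(\mu)$. So assume $\gamma>0$, and call $\sigma\in\R^a$ \emph{feasible} if $|\sigma_i|\le\mu_i$ and $|(\sigma\mathsf K)_j|\le\gamma_j$. The values $F_\sigma(x_k)$ become partial sums $S_r(\sigma)=\sum_{i\le r}\sigma_i$, for at most $R$ values of $r$. Since $S_0=0$ and $|S_a|\le\norm\gamma_1$, we only need to consider $0<r<a$.

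\textbf{Counting sign changes.} For $\sigma\in\R^a$ and $\Delta=\sigma\mathsf K$, define
\[
y(\sigma)=(\sigma_1,\dots,\sigma_a,-\Delta_b,\Delta_{b-1},\dots,(-1)^b\Delta_1).
\]
These are exactly the vectors with $y\mathsf C=0$, where $\mathsf C$ consists of $\mathsf K$ followed by the rows $e_b,-e_{b-1},\dots,(-1)^{b-1}e_1$. Expanding along the added rows, from the bottom, shows that every $b\times b$ minor of $\mathsf C$ equals a minor of $\mathsf K$ or $1$.

A nonzero $y(\sigma)$ has at least $b$ sign changes. Otherwise, split its indices into $b$ consecutive groups, with no sign change inside a group. In each group, combine the rows of $\mathsf C$ with weights $|y_i|$, or pick any one row if $y$ vanishes there. The $b$ resulting vectors have a positive determinant by multilinearity, which contradicts $y\mathsf C=0$. Now extend $y$ by $y_{i+a+b}=(-1)^{b+1}y_i$. The number of sign changes per period has the parity of $b+1$, so
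\begin{equation}\label{eq:signs}
\sigma\ne0\quad\Longrightarrow\quad y(\sigma)\text{ has at least }b+1\text{ sign changes per period.}
\end{equation}

\textbf{Canonical solutions.} Lay out consecutive intervals of lengths $\mu_1,\dots,\mu_a,\gamma_b,\dots,\gamma_1$, with total length $\Theta$. Let $\mathcal F$ be the space of step functions $\phi$ with $\phi(z+\Theta)=(-1)^{b+1}\phi(z)$ whose integrals over these intervals form a vector $y(\sigma)$. We write $\sigma=\sigma(\phi)$. Membership in $\mathcal F$ imposes $b$ linear conditions, and the feasible vectors are exactly the $\sigma(\phi)$ with $|\phi|\le1$. Let $z_r$ be the right end of the $r$th interval. By the Hobby--Rice theorem, some $\pm1$-valued $\phi_r\in\mathcal F$ has at most $b$ sign changes in $(z_r,z_r+\Theta)$ and is negative just after $z_r$. We claim that
\begin{equation}\label{eq:ext}
|S_r(\sigma)|\le S_r(\sigma(\phi_r))+2\norm\gamma_1\qquad\text{for all feasible }\sigma .
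\end{equation}

By continuity, we may assume that $\sigma$ satisfies the constraints strictly and that neither of the vectors $y(\sigma(\phi_r)\pm\sigma)$ has a zero entry. Let $v$ be either of $\sigma(\phi_r)\pm\sigma$, and let $\Delta=v\mathsf K$. It suffices to prove $S_r(v)\ge-\norm\Delta_1$. The vector $v$ is represented by a function that has the sign of $\phi_r$ everywhere. By \eqref{eq:signs}, $y(v)$ therefore has exactly $b+1$ sign changes per period, and $v_r>0>v_{r+1}$. If $V$ counts sign changes, this reads
\[
V(v)+(b-1-V(\Delta))+1\{v_1\Delta_1>0\}+1\{v_a\Delta_b>0\}=b+1 .
\]
Equivalently, for $\delta>0$, the vectors $(\delta v_1,v,\delta v_a)$ and $(\delta v_1,\Delta,\delta v_a)$ have equally many sign changes. The second is the first multiplied by $1\oplus\mathsf K\oplus1$. Sum each of them over its maximal runs of constant sign. This gives strictly alternating vectors with $\hat vM=\hat\Delta$. Here $M$ is square, stochastic and totally nonnegative, since it is obtained by averaging consecutive rows and adding consecutive columns.

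The matrix $M$ is nonsingular. Otherwise, adding a multiple of a left null vector to $\hat v$ would create a zero entry and leave fewer sign changes than $\hat\Delta$ has. Factor $M$ into elementary stochastic matrices. Each factor moves a fraction less than $1$ of one entry to a neighboring entry, so it replaces one partial sum by a convex combination of itself and an adjacent partial sum. No sign change is lost overall, so every intermediate vector is strictly alternating, with the same signs as $\hat v$. Hence a partial sum that is a local maximum can only decrease. The number $\delta v_1+S_r(v)$ is such a partial sum of $\hat v$, so it is at least $-\norm{\hat\Delta}_1$. Letting $\delta\to0$ proves \eqref{eq:ext}.

\textbf{Interlacing.} Retain one function $\phi_r$ for each value of $\pm\sigma(\phi_r)$, so that $R'\le R$ functions remain. Let $\phi$ and $\phi'$ be two of them. Their switching points cut a period into at most $2(b+1)$ arcs. The functions $\phi+\phi'$ and $\phi-\phi'$ have disjoint supports, and by \eqref{eq:signs} each needs at least $b+1$ arcs. So there are $2(b+1)$ distinct switching points, and each of $\phi\pm\phi'$ alternates in sign along its arcs. Two consecutive switching points cannot belong to the same function, since $(\phi,\phi')$ would then take the same value before and after them. Thus the switching points of any two retained functions strictly interlace.

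Fix one retained function $\phi^0$. Each arc between its switching points contains one switching point of every other retained function. By interlacing, their order is the same in every arc. Number these functions $\phi^1,\dots,\phi^{R'-1}$ in that order, with signs chosen so that $\phi^k=-\phi^0$ at the start of each arc, and put $\phi^{R'}=-\phi^0$. The functions $\zeta_k=(\phi^{k-1}-\phi^k)/2\in\mathcal F$ are bounded by $1$ and have disjoint supports, and
\begin{equation}\label{eq:nested}
\phi^k=\sum_{i>k}\zeta_i-\sum_{i\le k}\zeta_i .
\end{equation}

\textbf{Random signs.} Let $d=\lceil\log_2R\rceil$, and pad the list $(\zeta_i)$ with zeros to length $2^d$. Choose one of the $d+1$ dyadic partitions of the indices uniformly at random, and give each of its parts an independent random sign. The signed sum $\phi$ of the $\zeta_i$ satisfies $|\phi|\le1$, so $\tau=\sigma(\phi)$ is feasible. Given the partition, $E|S_r(\tau)|$ is at least the absolute contribution of any one part. Each sum in \eqref{eq:nested} splits into dyadic parts, at most one from each partition. Hence
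\[
|S_r(\sigma(\phi_r))|\le2(d+1)\,E|S_r(\tau)| .
\]
Combine this with \eqref{eq:ext}, sum with the weights $w_k$, and choose a realization of $\tau$ that does at least as well as the average.
\end{proof}

\section{Lower bounds on the local critical separation}\label{app:lower}

\begin{proof}[Proof of Theorems~\ref{thm:lower}, \ref{thm:sdp} and~\ref{thm:gap}(a)]
We prove that
\begin{equation}\label{eq:goal}
\Q(N)\le(1+C/L)\,\ue\qquad\text{and}\qquad\SP(N)\le C(\log L)\,\ue .
\end{equation}
These give the lower bounds in Theorems~\ref{thm:lower} and~\ref{thm:sdp}. The upper bound in Theorem~\ref{thm:sdp} follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:sdp}(a). Theorem~\ref{thm:gap}(a) follows from $\epsilon_*(CN)\le\Q(N)\le2\ue$.

\textbf{The case $t>N^2$.} For any reference pair and any admissible $\sigma$, \eqref{eq:set} and Chebyshev's inequality give
\[
E|F_\sigma(x)|\le2\sqrt{\frac LN}\min\Big\{1,\frac\varsigma{|x-\bar p|}\Big\}+\frac2N+6\int\Big|1\{p\le x\}-\sum_{j\le tx}B_j(p)\Big|\,d\bar\pi(p).
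\]
The last term integrates over $x$ to $6E|X/t-p|\le6/N$. Since $\varsigma\ge1/(6\sqrt N)$, the integral of the right side is $\lessapprox\Lambda$. Also $W_1(\bar\pi,\pi_0)\le\ue$ by \eqref{eq:two}. Both parts of \eqref{eq:goal} now follow from Lemmas~\ref{lem:dual} and~\ref{lem:coarse}. From here on, let $t\le N^2$.

\textbf{The bound on $\Q$.} Take the pair and $\sigma$ from Lemma~\ref{lem:dual}(a). Choose the blocks to carry a fraction at least $1-8/L$ of $\int E|F_{\bar\pi}-F_{\pi_0}+F_\sigma|\,dx$. By Lemma~\ref{lem:local}, the measures $\tau_I=\chi_I\sigma$ satisfy the hypotheses of Lemma~\ref{lem:glue}. Therefore
\[
(1-8/L)\,EW_1(\bar\pi+\sigma,\pi_0)\le(1+C/L)\,\ue+\sum_I|I|\,d_I .
\]
By Lemma~\ref{lem:coarse}, the last sum and $1/N$ are both at most $\ue/L$. This proves the first bound.

\textbf{The bound on $\SP$.} Take the pair and the measures $\sigma_x$ from Lemma~\ref{lem:dual}(b). Choose the blocks to carry at least half of $\int|F_{\sigma_x}(x)|\,dx$.

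We first reduce to few values of $x$. By Carath\'eodory's theorem, the restriction of $\bar\pi$ to a cell can be replaced by a measure with at most $d=\lceil L^9\rceil$ atoms in the closed cell and the same integrals of $1,\vartheta,\dots,\vartheta^{d-1}$. Doing so in every cell gives $\tilde\pi\in D$. By Lemma~\ref{lem:taylor}, $P_{\tilde\pi}-\bar P$ is negligible, so \eqref{eq:two} gives $W_1(\tilde\pi,\bar\pi)\le2\ue$. Let $Z$ consist of the atoms of $\tilde\pi$ and the endpoints of the cells. It cuts each block into $\lessapprox1$ intervals $U$, with midpoints $x_U$. By Fubini's theorem,
\begin{equation}\label{eq:quant}
\sum_U\int_U\bar\pi\big((x\wedge x_U,x\vee x_U]\big)\,dx\le\int\operatorname{dist}(p,Z)\,d\bar\pi(p)\le W_1(\tilde\pi,\bar\pi)\le2\ue .
\end{equation}
Let $\sigma_U$ maximize $|F_{\sigma_x}(x_U)|$ among the measures $\sigma_x$. Since $|\sigma_x|\le6\bar\pi$, \eqref{eq:quant} and Lemma~\ref{lem:local} give
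\[
\sum_I\int_I|F_{\sigma_x}(x)|\,dx\le12\ue+\sum_I|I|\,d_I+\sum_I\sum_{U\subset I}|U|\,|F_{\chi_I\sigma_U}(x_U)| .
\]
For each block, let $\gamma_I$ be the entrywise maximum of $|P_{\chi_I\sigma_U}|$ over $U\subset I$. Then $\norm{\gamma_I}_*\lessapprox b_I$ and $\norm{\gamma_I}_1\lessapprox d_I$. Apply Lemma~\ref{lem:sim} with $\mu=6\chi_I\bar\pi$, $\gamma=\gamma_I$ and weights $|U|$, and call the resulting measure $\tau_I$. Using \eqref{eq:quant} again, and Lemma~\ref{lem:coarse} for the error terms, we get
\[
\SP(N)\le C\log L\,\Big(\ue+\sum_I\int_I|F_{\tau_I}|\,dx\Big).
\]
If the $\xi_I$ are uniform random signs, then the measures $\xi_I\tau_I/6$ satisfy the hypotheses of Lemma~\ref{lem:glue}. Since $E|a+\xi_Ib|\ge|b|$ for real $a$ and $b$, the last sum is at most $7\ue$.
\end{proof}

\section{A null that separates the three problems}\label{app:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
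Fix an integer $k\ge10$ with $4k\delta\ge22$. In this proof, constants may depend on $k$, $L=\log t$, and negligible means smaller than every power of $1/t$. Put $w=t^{-1/(4k)}$ and $n_1=\lceil w^{-4k-36}\rceil$.

\textbf{Construction.} Call $0,\pm w^2$ the \emph{light} nodes, $w,2w,\dots,kw$ the \emph{heavy} nodes, and $jw+w^7$, $1\le j\le k$, the \emph{shifted} nodes. Let $\Omega$ be the monic polynomial with these $2k+3$ zeros. Then $|\Omega'|\asymp w^{2k+4}$ at the light nodes and $|\Omega'|\asymp w^{2k+8}$ at the others. Let $\tau=c_w\sum_z\delta_z/\Omega'(z)$, with $c_w\asymp w^{2k+8}$ chosen so that $|\tau|$ is a probability measure. As a multiple of a divided difference, $\tau$ has total mass zero and alternating signs. Its weights have order $w^4$ at the light nodes and order $1$ at the others.

Choose $m\asymp w^{-2k}/L$ centers $p_i\in[1/4,3/4]$ with spacing $10L/\sqrt t$. Near $p_i$, use the coordinate $y=\sqrt t\,(p-p_i)$, and let $\tau_i$ be the copy of $\tau$ in this coordinate. For $\xi\in\{\pm1\}^m$, define
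\[
\pi_0=\frac1m\sum_i|\tau_i|,\qquad\pi_\xi=\pi_0+\frac1m\sum_i\xi_i\tau_i .
\]
All the $\pi_\xi$ lie at the same distance $\epsilon$ from $\pi_0$. The gap between the first two light nodes shows that $\epsilon\gtrsim t^{-1/2}w^6=w^{2k+6}$. Moreover, $W_1(\pi_\xi,\pi_{\xi'})$ is $2\epsilon/m$ times the Hamming distance.

\textbf{Lower bounds.} For complex $z$ and $q\in(0,1)$,
\[
\sum_j\frac{|B_j(z)|^2}{B_j(q)}=\Big(1+\frac{|z-q|^2}{q(1-q)}\Big)^t .
\]
By Cauchy's formula, $P_{\tau_i}(j)$ is $c_w$ times the average of $yB_j(p_i+y/\sqrt t)/\Omega(y)$ over the circle $|y|=1$. Let $P$ be $P_0$ or any $P_{\pi_\xi}$. Then $P(j)\gtrsim B_j(q)/m$ for some heavy or shifted atom $q$ of cluster $i$. So $\Delta_i=P_{\tau_i}/m$ satisfies
\begin{equation}\label{eq:one}
\sum_j\Delta_i(j)^2/P(j)\lesssim c_w^2/m\asymp Lw^{6k+16}.
\end{equation}
For $i\ne i'$, we have $|\Delta_i\Delta_{i'}|/P_0\le\min\{|\Delta_i|,|\Delta_{i'}|\}$, which is negligible by Hoeffding's inequality. For uniform $\xi$ and $n\le w^{-5k-15}$, it follows that
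\[
1+\chi^2(EP_{\pi_\xi}^n,P_0^n)\le(1+o(1))\cosh^m(CnLw^{6k+16})\le(1+o(1))\,e^{Cn^2Lw^{10k+32}}\to1 .
\]
Since $n_1t^{1/4-\delta}\le w^{-5k-15}$, \eqref{eq:lecam} gives the first half of (ii).

If $n\le n_1t^{1/2-\delta}\le w^{-6k-15}$, then \eqref{eq:one} shows that neighboring vertices give product laws at total variation distance $o(1)$. By Assouad's lemma \citep[Theorem 2.12]{tsy}, every estimator of $\xi$ then has worst-case expected Hamming error at least $(1-o(1))m/2$. Projecting $\hat\pi$ onto the nearest $\pi_\xi$ at most doubles its error, so (iii) follows.

\textbf{The two-point modulus.} Let $H(P_\pi,P_0)\le h:=w^{2k+18}$, and let $Z_i=\{|y|\le L\}$ be the zone around $p_i$. The set of counts $j$ with $|j/t-p_i|\ge L/(2\sqrt t)$ for all $i$ has negligible probability under $P_0$. It therefore has probability at most $2h^2$ under $P_\pi$, and so $\pi$ has mass at most $4h^2$ outside the zones. Let $\sigma$ be the restriction of $\pi-\pi_0$ to the zones. Then $\norm{P_\sigma}_1\le3h$.

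For $r\le2k+6$, the unbiased estimator of $y^r$ is $t^{r/2}\binom tr^{-1}$ times the coefficient of $z^r$ in $(1+(1-p_i)z)^X(1-p_iz)^{t-X}$. It is a Kravchuk polynomial, bounded everywhere by $t^{r/2}$. On $J_i=\{j:|j/t-p_i|\le2L/\sqrt t\}$ it is $O(L^r)$, by Cauchy's estimate on $|z|=1/(L\sqrt t)$. Restricting it to $J_i$ changes its mean negligibly on $Z_i$ and makes its mean negligible on the other zones. The sets $J_i$ are disjoint, so
\begin{equation}\label{eq:mom}
\sum_ie_i\le L^Ch,\qquad\text{where }e_i=\max_{0\le r\le2k+6}\Big|\int_{Z_i}y^r\,d\sigma\Big| .
\end{equation}

We now majorize with a squared node polynomial, in the spirit of \citet{wy}. Let $\Pi$ be the monic polynomial whose zeros are the light and heavy nodes. Then $|\Pi'|\asymp w^{k+4}$ at the light nodes and $|\Pi'|\asymp w^{k+2}$ at the heavy ones. For each of these nodes $z$, let
\[
\ell_z=\frac{\Pi}{\Pi'(z)(y-z)},\qquad h_z=\ell_z^2\Big(1-\frac{\Pi''(z)}{\Pi'(z)}(y-z)\Big).
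\]
The $h_z$ are the Hermite--Fej\'er basis, so $\sum_zh_z=1$. Also $\Pi''(z)/\Pi'(z)=O(w^{-2})$. Put $s_z=w^3$ for light $z$ and $s_z=w^7$ for heavy $z$. Let $f$ be a 1-Lipschitz function of $y$ with $f(0)=0$, and let $Q_f=\sum_zf(z)h_z$. The inequality $|y-z|\le s_z+(y-z)^2/s_z$ gives
\[
|f-Q_f|\le\sum_z|y-z|\,|h_z|\le q:=\sum_zs_z\ell_z^2+Cw^{-2k-11}\Pi^2 .
\]
Both $Q_f$ and $q$ have degree at most $2k+6$ and coefficients $O(w^{-2k-11})$. At a light or heavy node $z$, we have $q(z)=s_z$. At a shifted node, $\Pi=O(w^{k+9})$, the light $\ell_z$ are $O(w^4)$ and the heavy $\ell_z$ are $O(1)$, so $q=O(w^7)$. Thus $\int q\,d|\tau|=O(w^7)$, and
\[
\int_{Z_i}f\,d\sigma\le\int_{Z_i}(Q_f+q)\,d\sigma+2\int_{Z_i}q\,d\pi_0\lesssim w^{-2k-11}e_i+w^7/m .
\]
A 1-Lipschitz function of $p$ that vanishes at $0$ equals, on $Z_i$, a constant of size at most $1$ plus $t^{-1/2}=w^{2k}$ times such an $f$. By Kantorovich duality and \eqref{eq:mom},
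\[
W_1(\pi,\pi_0)\lesssim h^2+L^Ch+w^{2k}(w^{-2k-11}L^Ch+w^7)\lesssim L^Cw^{2k+7}\lesssim L^Cw\,\epsilon .
\]
This proves (i) with $c=1/(5k)$. The second half of (ii) follows from (i) and part (a), applied with $n=\lceil n_1t^{1/4}\rceil$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Balakrishnan and Wasserman(2019)]{bw}
S.~Balakrishnan and L.~Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. \emph{Ann. Statist.} 47, 2019.

\bibitem[Chhor and Carpentier(2022)]{cc}
J.~Chhor and A.~Carpentier. Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials. \emph{Math. Stat. Learn.} 5, 2022.

\bibitem[Deng et~al.(2017)]{deng}
S.~Deng, W.~Li and X.~Wu. Wasserstein identity testing. arXiv:1710.10457, 2017.

\bibitem[Donoho and Liu(1991)]{dl}
D.~Donoho and R.~Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 1991.

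\bibitem[Goldenshluger et~al.(2015)]{gjn}
A.~Goldenshluger, A.~Juditsky and A.~Nemirovski. Hypothesis testing by convex optimization. \emph{Electron. J. Stat.} 9, 2015.

\bibitem[Han et~al.(2018)]{hjw}
Y.~Han, J.~Jiao and T.~Weissman. Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. \emph{COLT}, 2018.

\bibitem[Heinrich and Kahn(2018)]{hk}
P.~Heinrich and J.~Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.} 46, 2018.

\bibitem[Hobby and Rice(1965)]{hr}
C.~Hobby and J.~Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16, 1965.

\bibitem[Ingster and Suslina(2003)]{is}
Y.~Ingster and I.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

\bibitem[Juditsky and Nemirovski(2016)]{jn16}
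A.~Juditsky and A.~Nemirovski. Hypothesis testing via affine detectors. \emph{Electron. J. Stat.} 10, 2016.

\bibitem[Juditsky and Nemirovski(2018)]{jn18}
A.~Juditsky and A.~Nemirovski. Near-optimality of linear recovery from indirect observations. \emph{Math. Stat. Learn.} 1, 2018.

\bibitem[Kania et~al.(2025)]{kwb}
L.~Kania, L.~Wasserman and S.~Balakrishnan. Testing random effects for binomial data. arXiv:2504.13977, 2025.

\bibitem[Krein and Nudelman(1977)]{kn}
M.~Krein and A.~Nudelman. \emph{The Markov Moment Problem and Extremal Problems}. American Mathematical Society, 1977.

\bibitem[Lord(1965)]{lord}
F.~Lord. A strong true-score theory, with applications. \emph{Psychometrika} 30, 1965.

\bibitem[Luenberger(1969)]{lue}
D.~Luenberger. \emph{Optimization by Vector Space Methods}. Wiley, 1969.

\bibitem[Musco et~al.(2024)]{musco}
C.~Musco, C.~Musco, L.~Rosenblatt and A.~V.~Singh. Sharper bounds for Chebyshev moment matching, with applications. arXiv:2408.12385, 2024.

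\bibitem[Pinkus(2010)]{pinkus}
A.~Pinkus. \emph{Totally Positive Matrices}. Cambridge University Press, 2010.

\bibitem[Polyanskiy and Wu(2019)]{pw}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[Sion(1958)]{sion}
M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8, 1958.

\bibitem[Tian et~al.(2017)]{tian}
K.~Tian, W.~Kong and G.~Valiant. Learning populations of parameters. \emph{NeurIPS}, 2017.

\bibitem[Tsybakov(2009)]{tsy}
A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Valiant and Valiant(2017)]{vv}
G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.} 46, 2017.

\bibitem[Vinayak et~al.(2019)]{vinayak}
R.~Vinayak, W.~Kong, G.~Valiant and S.~Kakade. Maximum likelihood estimation for learning populations of parameters. \emph{ICML}, 2019.

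\bibitem[Wei and Wainwright(2020)]{ww}
Y.~Wei and M.~Wainwright. The local geometry of testing in ellipses: tight control via localized Kolmogorov widths. \emph{IEEE Trans. Inform. Theory} 66, 2020.

\bibitem[Wu and Yang(2020)]{wy}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 2020.

\bibitem[Zhang and Volgushev(2026)]{zv}
Y.~Zhang and S.~Volgushev. Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087, 2026.

\end{thebibliography}

\end{document}
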